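# A short proof of the Jacobian determinant inequality on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Balogh–Kristály–Sipos Jacobian determinant inequality on $\mathbb H^n$. The mixed Hessian of the squared distance factors through the two partial differentials of the midpoint map. Together with cyclical monotonicity, this reduces the theorem directly to Minkowski's determinant inequality. The argument needs no Riemannian approximation, Jacobi fields, Kantorovich potentials, semiconcavity or Alexandrov's theorem.

## 1. Introduction

### The theorem

Let $N=2n+1$ and $\mathbb H^n=\mathbb C^n\times\mathbb R=\mathbb R^N$, with the group law
$$(\zeta,t)(\zeta',t')=(\zeta+\zeta',\ t+t'+2\operatorname{Im}\langle\zeta,\zeta'\rangle),\qquad \langle\zeta,\zeta'\rangle=\sum_j\zeta_j\overline{\zeta_j'}.$$
Let $d$ be the Carnot–Carathéodory distance. We use the cost $c=d^2$, since the customary factor $\frac12$ does not affect optimal maps. Derivatives, Lipschitz conditions and density points are Euclidean throughout.

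A *geodesic* is a minimizing constant-speed curve on $[0,1]$. It is classical [Ga, AR] that the nonconstant geodesics from $0$ are exactly the curves $r\mapsto\Gamma(r\chi,ra)$ with $\chi\in\mathbb C^n\setminus\{0\}$ and $|a|\le\pi$, where
$$\Gamma(\chi,a)=\Big(e^{-ia}\,\frac{\sin a}{a}\,\chi,\ \ \frac{a-\sin a\cos a}{a^2}\,|\chi|^2\Big).$$
Such a curve has length $|\chi|$. All formulas are extended to $a=0$ by continuity.

If $x\ne y$ and $x^{-1}y=\Gamma(\chi,a)$ with $|a|\le\pi$, put $\theta(x,y)=2|a|$. Put $\theta(x,x)=0$. Fix $s\in(0,1)$. The distortion coefficient of [BKS1] is
$$\tau_s(2a)=\left[s\Big(\frac{\sin sa}{\sin a}\Big)^{2n-1}\frac{\sin sa-sa\cos sa}{\sin a-a\cos a}\right]^{1/N},\qquad 0\le a<\pi .$$
In particular $\tau_s(0)=s^{(2n+3)/N}$. We write $Df$ for the approximate differential of $f$, and $\operatorname{Jac}f=\det Df$.

**Theorem** (Balogh–Kristály–Sipos). *Let $\mu_0,\mu_1$ be compactly supported probability measures on $\mathbb H^n$, and suppose that $\mu_0$ has a Lebesgue density $\rho_0$. Let $\psi$ be the optimal map from $\mu_0$ to $\mu_1$, and put $\theta_x=\theta(x,\psi(x))$.*

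**(a)** *For $\mu_0$-a.e. $x$ there is a unique geodesic from $x$ to $\psi(x)$. Denote its point at time $s$ by $\psi_s(x)$. At $\mu_0$-a.e. $x$, the maps $\psi$ and $\psi_s$ are approximately differentiable, their Jacobians are nonnegative, and*
$$(\operatorname{Jac}\psi_s(x))^{1/N}\ \ge\ \tau_{1-s}(\theta_x)+\tau_s(\theta_x)\,(\operatorname{Jac}\psi(x))^{1/N}.\tag{1}$$

**(b)** *The measure $\mu_s=(\psi_s)_\#\mu_0$ has a density $\rho_s$, and $\rho_0=(\rho_s\circ\psi_s)\operatorname{Jac}\psi_s$ holds $\mu_0$-a.e. If $\mu_1$ has a density $\rho_1$, then also $\rho_0=(\rho_1\circ\psi)\operatorname{Jac}\psi$ holds $\mu_0$-a.e. In that case, for $\mu_0$-a.e. $x$,*
$$\rho_s(\psi_s(x))^{-1/N}\ \ge\ \tau_{1-s}(\theta_x)\,\rho_0(x)^{-1/N}+\tau_s(\theta_x)\,\rho_1(\psi(x))^{-1/N}.\tag{2}$$

This contains [BKS1, Theorem 1.1], whether the Jacobians there are read as determinants or as ratios of densities. It also contains the variant for singular $\mu_1$ given in that paper.

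### Previous proofs

The model is the Riemannian inequality of Cordero-Erausquin, McCann and Schmuckenschläger [CMS], which extends McCann's Euclidean argument [Mc]. I know of three proofs on $\mathbb H^n$.

1. The original proof [BKS1] applies [CMS] to Riemannian approximations of $\mathbb H^n$. It passes to a weak limit using the convergence theorems of Ambrosio and Rigot [AR].
2. The same authors [BKS2] adapt [CMS] intrinsically to corank 1 Carnot groups. They differentiate the formula $\psi_s=\exp(-s\nabla\varphi)$, where $\varphi$ is a Kantorovich potential.
3. Barilari and Rizzi [BR] treat all ideal sub-Riemannian manifolds. They use Hamiltonian Jacobi fields and the regularity theory of Figalli and Rifford [FR]. The recent extensions [RS, Li] to other costs follow this approach.

The last two are the most direct. They also cover spaces that are not considered here.

### What is new

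The contribution is the proof. Let $m(x,y)$ be the point at time $s$ on the geodesic from $x$ to $y$. Write $m_x,m_y$ for its partial Jacobian matrices, and $c_{xy}=(\partial_{x_i}\partial_{y_j}c)_{i,j}$. Inequality (1) follows from three short facts:

- $\det m_x=\tau_{1-s}^N$ and $\det m_y=\tau_s^N$ (Lemma 1).
- $-c_{xy}=m_x^{T}Hm_y$ for a symmetric positive definite matrix $H$ (Lemma 2).
- $-c_{xy}\,D\psi$ is symmetric positive semidefinite (Lemma 3).

Multiplying the chain rule $D\psi_s=m_x+m_yD\psi$ by $m_x^TH$ makes both summands positive semidefinite, and Minkowski's inequality applies. The table shows what this replaces.

| Step | In [BKS2] and [BR] | Here |
|---|---|---|
| Splitting $D\psi_s$ into positive parts | Carnot Hessians and an identity for $d\exp$ along the reversed geodesic, or Jacobi fields and a positivity lemma | Chain rule and Lemma 2 |
| Use of optimality | Hessian of a Kantorovich potential | Cyclical monotonicity on small polygons |
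| Differentiability of $\psi$ | Semiconcavity and Alexandrov's theorem | Two-point monotonicity and Rademacher's theorem |
| Absolute continuity of $\mu_s$ | A separate theorem | A consequence of (1) and injectivity |

Sections 2 and 3 prove the inequality. Section 4 proves the background facts that [BKS1] quotes from [AR, FJ, FR] in order to state it, so no regularity theory is imported.

### Standard results used

Besides the description of geodesics, we use only the following.

**(T)** For compactly supported marginals, the first of which is absolutely continuous, the optimal plan is unique and is induced by a Borel map [AR, Theorem 5.1]. This defines $\psi$. As for any continuous cost [GM], the support $\Sigma$ of the plan is *cyclically monotone*:
$$\sum_{j=1}^k c(x_j,y_j)\le\sum_{j=1}^k c(x_j,y_{j+1})\qquad\text{for all }(x_j,y_j)\in\Sigma,\quad y_{k+1}=y_1 .$$
We call the case $k=2$ *monotonicity*.

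**(L)** Let $E\subset\mathbb R^N$ be Borel and let $f:E\to\mathbb R^N$ be Lipschitz. Rademacher's theorem, the area formula and its decomposition lemma [Fe, 3.1.6, 3.2.2–3.2.5] give:

- **(L1)** Almost every $x\in E$ is a density point of $E$ at which $f(x')=f(x)+Df(x)(x'-x)+o(|x'-x|)$ for $x'\in E$.
- **(L2)** The set $f(\{\operatorname{Jac}f=0\})$ is null. If $f$ is injective, then $\int_{f(E)}\phi=\int_E(\phi\circ f)\,|\operatorname{Jac}f|$ for measurable $\phi\ge0$.
- **(L3)** One can write $E=\bigcup_{j\ge0}E_j$, where $f(E_0)$ is null and $f$ is bi-Lipschitz on each $E_j$ with $j\ge1$.

**(M)** Minkowski's inequality: $\det(P+S)^{1/N}\ge(\det P)^{1/N}+(\det S)^{1/N}$ for symmetric positive semidefinite $N\times N$ matrices $P$ and $S$.

## 2. The midpoint map

Let $\Omega$ be the open set of pairs $(x,y)$ whose $\mathbb C^n$-components differ. The formulas in the first lemma are known [Ga, AR, Ju]. We derive them in coordinates that make $m(0,\cdot)$ triangular.

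**Lemma 1.** *Each pair $(x,y)\in\Omega$ is joined by a unique geodesic, and $c$ and $m$ are smooth on $\Omega$. For $(x,y)\in\Omega$, the pairs $(x,m(x,y))$ and $(m(x,y),y)$ lie in $\Omega$, the matrix $c_{xy}$ is invertible, and*
$$\det m_x=\tau_{1-s}(\theta(x,y))^N>0,\qquad \det m_y=\tau_s(\theta(x,y))^N>0.$$

*Proof.* Left translations are isometries, and they are affine maps of determinant one. So we may work at $x=0$. Put
$$g(a)=-(a\cot a)'=\frac{a-\sin a\cos a}{\sin^2a},\qquad\text{so that}\qquad g'(a)=\frac{2(\sin a-a\cos a)}{\sin^3a}>0$$
on $(-\pi,\pi)$. The function $g$ is a diffeomorphism of $(-\pi,\pi)$ onto $\mathbb R$. For $|a|<\pi$, the equation $(\zeta,t)=\Gamma(\chi,a)$ reads
$$\chi=(a\cot a+ia)\,\zeta,\qquad t=|\zeta|^2g(a).\tag{3}$$
Also $\Gamma(\chi,\pm\pi)=(0,\pm|\chi|^2/\pi)$. Hence a point $y=(\zeta,t)$ with $\zeta\neq0$ determines $(\chi,a)$ uniquely and smoothly. This proves uniqueness and smoothness. Since $c(0,y)=|\chi|^2$, we also get
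$$c(0,(\zeta,t))=at+|\zeta|^2a\cot a\quad(\zeta\ne0),\qquad c(0,(0,t))=\pi|t|.\tag{4}$$

*Determinants.* Use $(\zeta,a)$ as coordinates on $\{\zeta\ne0\}$. Lebesgue measure becomes $|\zeta|^2g'(a)\,d\zeta\,da$, and $m(0,\cdot)$ becomes
$$(\zeta,a)\mapsto(\lambda(a)\zeta,\ sa),\qquad \lambda(a)=e^{i(1-s)a}\,\frac{\sin sa}{\sin a}\ne0 .$$
Therefore $(0,m(0,y))\in\Omega$, and
$$\det m_y=s\,|\lambda(a)|^{2n+2}\,\frac{g'(sa)}{g'(a)}=\tau_s(2|a|)^N .$$
Reversing the geodesic exchanges $x$ with $y$ and $s$ with $1-s$. It preserves $|a|$, because $(\zeta,t)^{-1}=(-\zeta,-t)$ and $g$ is odd. This gives the claims about $m_x$ and $(m(x,y),y)$.

*Invertibility.* For $x=(h,\sigma)$ near $0$, formula (4) gives
$$c(x,y)=a\,\big(t-\sigma-2\operatorname{Im}\langle h,\zeta\rangle\big)+|\zeta-h|^2\,a\cot a,$$
where $a$ is the parameter of $x^{-1}y$. By (3), the partial derivative of the right side in $a$ vanishes at this value. So we may differentiate in $x$ with $a$ held fixed:
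$$\nabla_xc(0,y)=-\big(2(a\cot a+ia)\zeta,\ a\big)=-(2\chi,a).$$
Since $y=\Gamma(\chi,a)$, the map $y\mapsto\nabla_xc(0,y)$ has a smooth left inverse. Its differential $c_{xy}(0,y)$ is therefore invertible. ∎

By the triangle and Cauchy–Schwarz inequalities,
$$F(x,y,w):=\frac{c(x,w)}{s}+\frac{c(w,y)}{1-s}-c(x,y)\ \ge\ 0.\tag{5}$$
Equality holds exactly when $w$ is the point at time $s$ on some geodesic from $x$ to $y$.

This inequality is used in [CMS, BKS2] with only $x$ varying. The Hessian in the middle point appears in the work of Kim and Pass on barycenters [KP]. We let all three points vary.

**Lemma 2.** *At every $(x,y)\in\Omega$ there is a symmetric positive definite matrix $H$ such that*
$$-c_{xy}=m_x^THm_y .$$

*Proof.* By Lemma 1, $F$ is smooth near $(x,y,m(x,y))$. Let $Q$ be its Hessian form at that point, and let $H=F_{ww}$ be the last diagonal block. The point is a minimum of $F$, so $H\ge0$.

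The gradient of $F$ vanishes along the graph of $m$. Hence the tangent vectors $(u,0,m_xu)$ and $(0,v,m_yv)$ lie in the kernel of $Q$. Subtracting them from the two arguments of $Q$ gives
$$-u^Tc_{xy}v=Q\big((u,0,0),(0,v,0)\big)=Q\big((0,0,-m_xu),(0,0,-m_yv)\big)=u^Tm_x^THm_yv .$$
Since $c_{xy}$ is invertible, so is $H$. ∎

## 3. The inequality at a point

In this section $E\subset\mathbb R^N$ is a Borel set over which the graph of $\psi$ is cyclically monotone. We fix a density point $x\in E$, put $y=\psi(x)$, and assume that
$$(x,y)\in\Omega,\qquad \psi(x')=y+M(x'-x)+o(|x'-x|)\quad\text{for }x'\in E.\tag{6}$$
Thus $M=D\psi(x)$. All derivatives of $c$ and $m$ are taken at $(x,y)$.

The next fact is usually obtained by differentiating a potential twice; see for example [KMW]. We instead reduce it to the classical fact that a cyclically monotone linear map is symmetric positive semidefinite [Ro, §24]. The test by regular polygons goes back to Asplund [As].

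**Lemma 3.** *The matrix $S=-c_{xy}M$ is symmetric positive semidefinite.*

*Proof.* Let $u_1,\dots,u_k\in\mathbb R^N$ and $u_{k+1}=u_1$. Since $x$ is a density point, there are points $x_j=x+\varepsilon u_j+o(\varepsilon)$ in $E$ as $\varepsilon\to0$. Their images are $y_j=y+\varepsilon Mu_j+o(\varepsilon)$. Taylor's formula gives
$$c(x_i,y_j)=c(x_i,y)+c(x,y_j)-c(x,y)-\varepsilon^2u_i^TSu_j+o(\varepsilon^2).$$
The first three terms contribute equally to both sides of the cyclical monotonicity inequality. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we get
$$\sum_{j=1}^ku_j^TS(u_j-u_{j+1})\ge0 .$$
Take $k\ge3$, $\alpha=2\pi/k$ and $u_j=u\cos j\alpha+v\sin j\alpha$. After division by $k/2$, the inequality becomes
$$(1-\cos\alpha)\,(u^TSu+v^TSv)\ \ge\ \sin\alpha\,(u^TSv-v^TSu).$$
The choice $v=0$ gives $u^TSu\ge0$. Dividing by $\sin\alpha$ and letting $k\to\infty$ gives $u^TSv\le v^TSu$. Exchanging $u$ and $v$ shows that $S$ is symmetric. ∎

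**Proposition 4.** *Under these assumptions, $\operatorname{Jac}\psi(x)\ge0$, $\operatorname{Jac}\psi_s(x)>0$, and (1) holds at $x$.*

*Proof.* For $x'\in E$ near $x$ we have $\psi_s(x')=m(x',\psi(x'))$. Hence $D\psi_s(x)=m_x+m_yM$, and Lemma 2 gives
$$m_x^TH\,D\psi_s(x)=m_x^THm_x+S,\qquad S=m_x^THm_yM .$$
The first summand is symmetric positive definite. The second is symmetric positive semidefinite by Lemma 3. Since $m_x$, $m_y$ and $H$ have positive determinants, it follows that $\det M\ge0$ and $\det D\psi_s(x)>0$.

Apply (M) and divide by $\det(m_x^TH)^{1/N}$:
$$(\det D\psi_s(x))^{1/N}\ \ge\ (\det m_x)^{1/N}+(\det m_y)^{1/N}(\det M)^{1/N}.$$
By Lemma 1, this is (1). ∎

## 4. From one point to almost every point

It remains to see that Proposition 4 applies at almost every point moved by $\psi$, and to change variables. The next lemma needs only monotonicity. Its second step is Minty's trick, in the form used by McCann, Pass and Warren [MPW]. Its third step is the usual no-crossing argument, as in [FJ].

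**Lemma 5.** *There are disjoint Borel sets $K_0,K_1,\dots$, whose union $K$ has full $\mu_0$-measure, such that the graph of $\psi|_K$ lies in $\Sigma$ and:*

1. *$\psi(x)=x$ on $K_0$, and $(x,\psi(x))\in\Omega$ on $K\setminus K_0$;*
2. *$\psi$ and $\psi_s$ are Lipschitz on each $K_j$;*
3. *$\psi_s$ is injective on $K$.*

*Proof.* **Step 1: vertical pairs are negligible.** Let $V$ be the set of pairs in $\Sigma\setminus\Omega$ with distinct entries. Fix $(x,y)\in V$, so that $x^{-1}y=(0,t)$ with $t\ne0$. Let $(x',y')\in V$ be close to $(x,y)$. Write $x'^{-1}y'=(0,t')$ and $x^{-1}x'=(h,\sigma)$. Then
$$x^{-1}y'=(h,\ t'+\sigma),\qquad x'^{-1}y=(-h,\ t-\sigma).$$
Both points are close to $(0,t)$, and $t'$, $t'+\sigma$, $t-\sigma$ all have the sign of $t$.

Suppose that $h\neq0$. By (3), the parameters of both points satisfy $|a|>\pi/2$, so $a\cot a<0$. Then (4) gives
$$c(x,y')+c(x',y)<\pi|t'+\sigma|+\pi|t-\sigma|=\pi|t|+\pi|t'|=c(x,y)+c(x',y'),$$
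which contradicts monotonicity.

So the $\mathbb C^n$-component of $x$ is locally constant on $V$, and it takes only countably many values. The first entries of pairs in $V$ therefore lie on countably many lines, which form a null set.

**Step 2: Lipschitz pieces.** Fix $(x_0,y_0)\in\Sigma\cap\Omega$ and put $C=-c_{xy}(x_0,y_0)$. Choose a product $U\subset\Omega$ of two closed balls centred at $x_0$ and $y_0$ on which $\|I+c_{xy}C^{-1}\|\le\frac12$.

For $(x,y),(x',y')\in\Sigma\cap U$, put $p=x'-x$ and $q=C(y'-y)$. Monotonicity gives
$$0\le c(x,y')+c(x',y)-c(x,y)-c(x',y')=-p^T\,\overline{c_{xy}}\,C^{-1}q\le p\cdot q+\tfrac12|p||q|,$$
where $\overline{c_{xy}}$ is the average of $c_{xy}$ over the product of segments $[x,x']\times[y,y']$. Hence
$$|p+q|^2\ge|p|^2+|q|^2-|p||q|\ge\tfrac12\big(|p|^2+|q|^2\big).$$
So on the compact set $\Sigma\cap U$, both $x$ and $y$ are Lipschitz functions of $e=x+Cy$. Write $x=X(e)$ and $y=Y(e)$.

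Apply (L3) to $X$, and replace each $E_j$ with $j\ge1$ by its closure. Except for pairs whose first entry lies in the null set $X(E_0)$, the set $\Sigma\cap U$ is the union of the graphs of the Lipschitz maps
$$T_j=Y\circ(X|_{E_j})^{-1},\qquad j\ge1.$$
These maps have compact domains. Since $m$ is Lipschitz on $U$, both $\psi$ and $\psi_s$ are Lipschitz on each Borel set $\{\psi=T_j\}$.

Cover $\Sigma\cap\Omega$ by countably many such $U$. List all the resulting sets $\{\psi=T_j\}$ and make them disjoint, obtaining $K_1,K_2,\dots$. Put
$$K_0=\{x:\ \psi(x)=x,\ (x,x)\in\Sigma\}.$$
We have $(x,\psi(x))\in\Sigma$ for $\mu_0$-a.e. $x$, and $\mu_0$ vanishes on null sets. So by Step 1 the union $K$ has full measure. Properties 1 and 2 hold by construction.

**Step 3: injectivity.** Let $x,x'\in K$ satisfy $\psi_s(x)=\psi_s(x')=z$, and put $y=\psi(x)$, $y'=\psi(x')$. Since $F(x,y,z)=F(x',y',z)=0$, monotonicity gives
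$$F(x,y',z)+F(x',y,z)=c(x,y)+c(x',y')-c(x,y')-c(x',y)\le0 .$$
By (5), $F(x',y,z)=0$. So there are geodesics from $y$ to $x$ and from $y$ to $x'$ that both pass through $z$ at time $1-s$.

Translate $y$ to $0$. If $z=0$, then $x=x'=0$. Otherwise the parameters $(\chi,a)$ of either geodesic satisfy
$$z=\Gamma\big((1-s)\chi,(1-s)a\big),\qquad \chi\ne0,\quad (1-s)|a|<\pi .$$
By (3), $z$ determines $(\chi,a)$. Hence $x=x'$. ∎

**Proof of the Theorem.** (a) The geodesic from $x$ to $\psi(x)$ is unique for $x\in K$, by Lemmas 1 and 5.

For $j\ge1$, (L1) shows that almost every $x\in K_j$ is a density point satisfying (6) with $E=K_j$. Proposition 4 gives (1) at these points.

On $K_0$, both $\psi$ and $\psi_s$ are the identity, so both Jacobians equal $1$ almost everywhere on $K_0$. There (1) holds because
$$\tau_{1-s}(0)+\tau_s(0)\le(1-s)+s=1.$$

(b) Remove a null set from $K$ so that $\operatorname{Jac}\psi_s>0$ on $K$. Since $\psi_s$ is injective on $K$, we can define
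$$\rho_s(\psi_s(x))=\frac{\rho_0(x)}{\operatorname{Jac}\psi_s(x)}\quad(x\in K),\qquad \rho_s=0\ \text{ outside }\psi_s(K).$$
Apply (L2) on each $K_j$ and sum. For every Borel function $\phi\ge0$,
$$\int\phi\,\rho_s=\int_K(\phi\circ\psi_s)\,\rho_0=\int\phi\,d\mu_s .$$
So $\rho_s$ is the density of $\mu_s$.

Now suppose that $\mu_1$ has a density. By (L2), $\psi$ maps $K\cap\{\operatorname{Jac}\psi=0\}$ to a $\mu_1$-null set, so $\operatorname{Jac}\psi>0$ holds $\mu_0$-a.e. By (T), the reversed optimal plan is also induced by a map, so $\psi$ is injective on a set of full $\mu_0$-measure. The same computation, with $\psi$ in place of $\psi_s$, gives $\rho_0=(\rho_1\circ\psi)\operatorname{Jac}\psi$ at $\mu_0$-a.e. point. Dividing (1) by $\rho_0(x)^{1/N}$ yields (2). ∎
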